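\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}

\title{Reflected SPDE limits and Airy laws\\ for many-server queues with reneging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

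\begin{abstract}
This work studies the steady state of the G/GI/N+GI queue in heavy traffic when the service times, of otherwise arbitrary shape, have a small coefficient of variation $\sigma$, and the arrivals are comparably regular. When time is wound around a circle whose length is the mean service time, the scaled steady-state queue length is shown to converge to the stationary solution of a stochastic heat equation reflected at zero. For scheduled arrivals the limit law is computed exactly. Depending on the load, it is an area-tilted Brownian excursion or the Ferrari--Spohn diffusion. This gives a closed formula, in terms of the Airy function, for the asymptotic waiting time distribution of the D/GI/N queue with $d$ spare servers, whenever $d$ is bounded away from zero and $\sigma^2\sqrt N\lesssim d\ll\sqrt{\sigma N}$. Above the lower end of this range the mean wait is asymptotic to $1.5587\ldots\times(\sigma^2/4dN)^{1/3}$ mean service times. Kingman's formula is thus replaced by a cube-root law.
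\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

In the G/GI/N+GI queue, customers with independent, identically distributed (i.i.d.) service times are served in order of arrival by $N$ servers, and a waiting customer leaves when an i.i.d.\ patience time runs out. Kang and Ramanan \cite{KR} identified the fluid limit of this system. At critical load the equilibrium fluid queue is empty, so the quantity needed for staffing, the stationary distribution of the delay, has to be found on a finer scale.

In the regime of Halfin and Whitt this distribution is explicit for exponential service times, without reneging \cite{HW} and with it \cite{GMR}, and for constant service times \cite{JMM}. For general service times, process limits were obtained by Reed \cite{Reed}, Kaspi and Ramanan \cite{KasR}, and Mandelbaum and Mom\v cilovi\'c \cite{MM}. Tightness or convergence of stationary distributions was proved under various hypotheses in \cite{GM,GG,DDG}, and Aghajani and Ramanan \cite{AR} characterized the limit for the GI/GI/N queue as the invariant measure of a stochastic partial differential equation (SPDE). No formula for that measure is known. The usual two-moment approximations rest instead on Kingman's exponential law, which is the heavy-traffic limit for a fixed number of servers \cite{Kol}.

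Here we find a many-server regime in which the limit is an SPDE and its stationary law can nevertheless be computed. It is the regime of low variability, which models large systems that run on a schedule. To state a special case, let customers arrive at regular intervals at rate $N-d$, let service times have mean $1$ and standard deviation $\sigma$, and suppose that no one reneges. If $d$ is bounded away from zero and $\sigma^2\sqrt N\ll d\ll\sqrt{\sigma N}$, then, under a moment condition, the stationary waiting time $W$ satisfies
\begin{equation}\label{intro}
\PP\Bigl(\bigl(4dN/\sigma^2\bigr)^{1/3}\,W\le w\Bigr)\longrightarrow\int_0^w\frac{\Ai(y-a_1)^2}{\Ai'(-a_1)^2}\,dy ,
\end{equation}
where $-a_1=-2.338\ldots$ is the first zero of the Airy function. Theorem \ref{thm:airy} also gives the crossover from this law to the exponential one. Both follow from Theorems \ref{thm:spde} and \ref{thm:conv}, which allow random arrivals and general patience times.

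The mechanism is as follows. The successive completion times of a busy server, taken modulo $1$, perform a random walk with small steps. The $N$ servers therefore form a slowly diffusing gas on a circle, and the queue length is the height function of this gas relative to the arrivals. Since the queue cannot be negative, the height function is an interface above a wall. Spare capacity presses it toward the wall, and entropic repulsion holds it away.

The limit equation is the reflected heat equation of Nualart and Pardoux \cite{NP}, with two additional terms due to arrivals and reneging. Its invariant measure on an interval was identified by Zambotti \cite{Zam}. It has been derived from reversible interface dynamics by Funaki and Olla \cite{FO}, by Etheridge and Labb\'e \cite{EL}, whose model has an area tilt, and by Faug\`ere and Labb\'e \cite{FL}. The Airy diffusion is due to Ferrari and Spohn \cite{FS}, and it is known to be the limit of area-tilted random walks \cite{ISV}. The queue differs from these models in that its stationary distribution is unknown and its noise is generated at state-dependent times. We handle it by reading the convolution equation of \cite{Reed,MM} as an optimal stopping problem, and by a moment estimate that controls the noise and the queue simultaneously.

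Within queueing theory, the closest works are the following. Sigman and Whitt \cite{SW} studied nearly deterministic single-server queues, where the limits are one-dimensional. Liu and Whitt \cite{LW} showed that constant service times produce nearly periodic behavior in overloaded many-server queues. Hajek \cite{Haj} used the Brownian bridge to study a queue fed by many periodic sources with fixed random phases.

We stress what is not proved. The results require $\sigma\to0$ and do not give a formula for a fixed service distribution. The traffic intensity is below one. The limit law is explicit only when the arrival noise is negligible, and reneging is allowed to affect the limit only in the crossover range $d\asymp\sigma^2\sqrt N$.

\subsection{Outline of the paper}

Section \ref{sec:model} describes the model and its optimal stopping representation. Section \ref{sec:main} contains the assumptions, the limit equation and the main results. Section \ref{sec:uniq} treats uniqueness and the stationary law of the limit equation. Martingale estimates are derived in Section \ref{sec:mart} and are used in Section \ref{sec:tight} to bound the queue uniformly in time. Section \ref{sec:lim} identifies the limit and completes the proofs. A renewal estimate is proved in the Appendix.

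\subsection{Notation and terminology}

We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, $\|\cdot\|$ for the norm of $L^2(\R/\mathbb Z)$, and $\bar v=\int_0^1v(x)\,dx$. The total variation of a function $w$ on $\R$ is $\TV(w)$, and $a^\pm=\max(\pm a,0)$. The zeros of $\Ai$ are $-a_1>-a_2>\cdots$. The standard Brownian excursion on $[0,1]$, extended periodically, is denoted by $\mathbf e$, and $\cA=\int_0^1\mathbf e$ is its area.

Primed random variables are auxiliary and independent of everything else. The expectation $\E'$ acts on them alone, all other randomness being frozen. Constants $c,C>0$ may change from line to line. They never depend on $N$ or on time, and estimates are asserted for all sufficiently large $N$.

\section{Description of model and state dynamics}\label{sec:model}

\subsection{Model description and primitive data}

The system has $N$ servers, is nonidling and first-come-first-served, and is empty up to time $0$. Arrivals are given by a counting process $A$ with nominal rate $\lambda=N-d$, where $d>0$ is the number of spare servers. The $j$th customer to enter service receives the service time $S_j$. The $S_j$ are i.i.d.\ copies of a positive random variable
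\[
S=1+\sigma Z,\qquad \E Z=0,\quad \E Z^2=1,\quad 0<\sigma\le1,
\]
with distribution function $G$. We write $S_j=1+\sigma Z_j$. Patience times are i.i.d.\ with hazard rate $h^r$, and $h^r\equiv0$ means that there is no reneging. Arrivals, service times and patience times are independent. All these data may depend on $N$, which is usually suppressed from the notation.

\subsection{Dynamical equations}

Let $Q(t)$ be the number of waiting customers and $I(t)$ the number of idle servers. Let $R(t)$ and $K(t)$ count the customers who have reneged and entered service by time $t$, so that $K=A-R-Q$. These processes are right-continuous and defined on all of $\R$. Let $s_1\le s_2\le\cdots$ be the times of entry into service, and set
\[
M(t)=\sum_{j:\,s_j\le t}\bigl(\one_{\{S_j>t-s_j\}}-(1-G(t-s_j))\bigr),\qquad \cP f(t)=\int f(t-s)\,dG(s).
\]
The number of busy servers is $N-I=K-\cP K+M$. Since $QI=0$, it follows that
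\begin{equation}\label{reed}
Q=(\cP Q+F)^+,\qquad F=(1-\cP)(A-R)+M-N.
\end{equation}
This is a form of the equation used in \cite{Reed,MM}.

\subsection{An optimal stopping characterization of the dynamics}

Let $S_i'=1+\sigma Z_i'$ be auxiliary i.i.d.\ copies of $S$. Given $t$, define the backward walk $t_i=t-S_1'-\dots-S_i'$.

\begin{prop}\label{prop:stop}
For every realization of the queue and every $t$,
\begin{equation}\label{stop}
Q(t)=\sup_\nu\E'\sum_{i<\nu}F(t_i),
\end{equation}
where $\nu$ ranges over bounded stopping times of the walk. Moreover, if $\nu_*=\min\{i:Q(t_i)=0\}$, then for every integer $J\geq 0$,
\begin{equation}\label{opt}
Q(t)=\E'\sum_{i<\nu_*\wedge J}F(t_i)+\E'[Q(t_J);\,\nu_*>J].
\end{equation}
\end{prop}

\begin{proof}
The functions $Q$ and $F$ are bounded on $(-\infty,t]$. By \eqref{reed}, $Q(t_j)+\sum_{i<j}F(t_i)$ is a supermartingale in $j$, and it is a martingale when stopped at $\nu_*$. This gives \eqref{opt} and the inequality $\ge$ in \eqref{stop}. Since $Q$ vanishes at negative times, $\nu_*$ is finite, and the last term of \eqref{opt} tends to zero as $J\to\infty$.
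\end{proof}

\section{Main results}\label{sec:main}

\subsection{Scaling and basic assumptions}

The scaling is determined by a length $\ell=\ell_N\in(0,1]$. We consider the \emph{circle case}, in which $\ell\equiv1$ and $\mathbb T=\R/\mathbb Z$, and the \emph{line case}, in which $\ell\to0$ and $\mathbb T=\R$. Set
\[
\eps=\frac\sigma\ell,\qquad n=N\ell,\qquad b_N=\frac d{\eps^2\sqrt n},\qquad H=\lceil\eps^{-2}\rceil,
\]
and define
\[
u_N(t)=\frac{Q(t)}{\sqrt n},\qquad \alpha_N(t)=\frac{A(t)-\lambda t^+}{\sqrt n},\qquad \rho_N(t)=\frac{R(t)}{\sqrt n},\qquad\beta_N=\alpha_N-\rho_N.
\]

\begin{ass}[Service times]\label{a:serv}
For every $p<\infty$, $\sup_N\E|Z|^p<\infty$.
\end{ass}

\begin{ass}[Load]\label{a:load}
As $N\to\infty$, $\eps\to0$, $b_N\to b\in(0,\infty)$ and $\liminf d>0$.
\end{ass}

\begin{ass}[Arrivals]\label{a:arr}
For every $p<\infty$ there is $C_p$ such that, for all $N$, $t\in\R$ and $v\ge0$,
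\[
\|A(t+1/\lambda)-A(t)\|_p\le C_p,\qquad
\Bigl\|\sup_{0\le s\le v}|\alpha_N(t+s)-\alpha_N(t)|\Bigr\|_p\le C_p(1+\eps^2v)^{1/2}.
\]
There is $\kappa\ge0$ such that, whenever $\eps^2t^N\to\infty$, the process $\alpha_N(t^N+\cdot/\eps^2)-\alpha_N(t^N)$ converges in law, locally uniformly on $\R$, to $\kappa B$, where $B$ is a two-sided standard Brownian motion.
\end{ass}

\begin{ass}[Patience times]\label{a:pat}
We have $\sup_xh^r(x)\le C\eps^2$ and $\sup_{x\le1}|\eps^{-2}h^r(x)-\theta|\to0$ for some $\theta\ge0$. In the line case, $\theta=0$.
\end{ass}

Assumption \ref{a:load} implies the following relations, which will be used often:
\begin{equation}\label{scales}
n^{-1/2}\le C\eps^2,\qquad \sigma\le\eps,\qquad\lambda/N\to1 .
\end{equation}

\begin{remark}\label{rem:ex}
Assumption \ref{a:serv} covers gamma and lognormal service times with $\sigma\to0$. No density is required. Assumption \ref{a:arr} holds with $\kappa=0$ for scheduled arrivals, $A(t)=\lfloor\lambda t^+\rfloor$. It also holds for renewal arrivals whose standardized interarrival times have bounded moments of all orders and whose coefficient of variation $c_a$ satisfies $c_a^2\ell/\sigma^2\to\kappa^2$. Every permitted triple $(b,\theta,\kappa)$ arises from some sequence of queues. For instance, take $Z=\pm1$, $\sigma=N^{-1/8}$, $\ell=1$ or $\ell=\sqrt\sigma$, $d=b\eps^2\sqrt n$ and $h^r\equiv\theta\eps^2$.
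\end{remark}

\subsection{The limit equation}

Let $\cW$ be space-time white noise on $\R\times\mathbb T$, independent of $B$. Formally, the limit equation is
\begin{equation}\label{spde}
\partial_\tau u=\tfrac12\partial_x^2u+\dot\cW+\kappa\dot B-b-\theta\bar u+\eta,\qquad u\ge0,\quad\eta\ge0,\quad\int u\,d\eta=0,
\end{equation}
for all $\tau\in\R$. To see why, write $t=k+\ell x$ with $k$ an integer, and put $\tau=\eps^2k$. One step of the backward walk changes $(\tau,x)$ by $(-\eps^2,-\eps Z')$, so $1-\cP$ acts like $\eps^2(\partial_\tau-\frac12\partial_x^2)$. The process $M$ becomes the white noise, and $I$ becomes the reflection measure $\eta$. Arrivals and reneging enter \eqref{reed} only through their totals over one service time, so their contributions do not depend on $x$.

We give \eqref{spde} a meaning through the analog of \eqref{stop}. For an integer $\tau_0$, let
\[
y(\tau,x)=\int_{\tau_0}^\tau\!\int_{\mathbb T}p_{\tau-s}(x-x_1)\,\cW(ds,dx_1),\qquad\tau\ge\tau_0,
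\]
where $p$ is the transition density of Brownian motion on $\mathbb T$. This field is continuous and, on bounded time intervals, grows at most polynomially in $x$. Given a continuous process $\rho$ on $\R$, put $\beta=\kappa B-\rho$. For $z=(\tau,x)$, let $z_s=(\tau-s,x+B'_s)$, where $B'$ is an auxiliary Brownian motion, and define
\begin{equation}\label{uT}
u^T(z)=\sup_{\nu\le T}\E'\bigl[y(z)-y(z_\nu)+\beta(\tau)-\beta(\tau-\nu)-b\nu\bigr].
\end{equation}
Here $\nu$ ranges over stopping times of $B'$, and $\tau_0\le\tau-T$. The choice of $\tau_0$ does not matter, because changing it adds to $y$ a solution of the heat equation. Thus $u^T$ is nonnegative, continuous in $z$ and nondecreasing in $T$.

\begin{defn}\label{def:sol}
The field $u=\lim_{T\to\infty}u^T$ is a \emph{steady-state solution} of \eqref{spde} if $\sup_z\E u(z)^2<\infty$ and
\begin{equation}\label{rho}
\rho(\tau)=\theta\int_0^\tau\bar u(s)\,ds,\qquad\tau\in\R.
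\end{equation}
In the line case, \eqref{rho} means $\rho\equiv0$.
\end{defn}

Lemma \ref{lem:pen} below shows that, on the circle, \eqref{uT} agrees with the construction by penalization used in \cite{NP}.

\subsection{Summary of main results}

The first result solves the limit equation.

\begin{theorem}\label{thm:spde}
Let $b>0$ and $\theta,\kappa\ge0$, with $\theta=0$ in the line case. Then \eqref{spde} has a steady-state solution, and its law is unique. If $\kappa=0$, the finite-dimensional distributions of $u(0,\cdot)$ are as follows.
\begin{enumerate}
\item In the circle case they are those of $m+\mathbf e(\cdot+U)$, where $U$ is uniform on $[0,1]$ and independent of $(m,\mathbf e)$, and the law of $(m,\mathbf e)$ is proportional to
\begin{equation}\label{gibbs}
\exp\bigl\{-2b(m+\cA)-\theta(m+\cA)^2\bigr\}\,\one_{\{m>0\}}\,dm\,\PP(d\mathbf e).
\end{equation}
\item In the line case they are those of the stationary Ferrari--Spohn diffusion on $(0,\infty)$, with generator $\frac12\partial_y^2+(\phi'/\phi)\partial_y$, where $\phi(y)=\Ai((4b)^{1/3}y-a_1)$.
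\end{enumerate}
\end{theorem}

For example, in case 1, with $F_\cA$ the Airy distribution function of the excursion area \cite{Jan},
\[
\E u(0,0)=\frac{\int_0^\infty aF_\cA(a)e^{-2ba-\theta a^2}\,da}{\int_0^\infty F_\cA(a)e^{-2ba-\theta a^2}\,da}.
\]

The second result is the limit theorem. Time tends to infinity first, so it applies to the stationary distributions of the queues whenever these exist as long-time limits. Let $W(t)$ be the virtual waiting time, that is, the delay of an infinitely patient customer who arrives just after time $t$.

\begin{theorem}\label{thm:conv}
Suppose that Assumptions \ref{a:serv}--\ref{a:pat} hold, and let $u$ be the steady-state solution of \eqref{spde}. For all points $(\tau_i,x_i)\in\R^2$, $i\le k$, and every continuous $f:\R^k\to\R$ of polynomial growth,
\[
\lim_{N\to\infty}\limsup_{t\to\infty}\Bigl|\E f\Bigl(\bigl(u_N(t+\lfloor\tau_i/\eps^2\rfloor+\ell x_i)\bigr)_{i\le k}\Bigr)-\E f\bigl((u(\tau_i,x_i))_{i\le k}\bigr)\Bigr|=0 .
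\]
In the same sense, with bounded continuous test functions, $NW(t)/\sqrt n$ converges to $u(0,0)$.
\end{theorem}

The last result restates these theorems for the D/GI/N queue in the original units.

\begin{theorem}\label{thm:airy}
Let $W$ be the stationary waiting time of a customer in the queue with $A(t)=\lfloor\lambda t^+\rfloor$ and no reneging. Suppose that Assumption \ref{a:serv} holds and that
\[
\liminf d>0,\qquad\frac{d^2}{\sigma N}\to0,\qquad\Bigl(\frac{2d^2}{\sigma^4N}\Bigr)^{1/3}\to\Lambda\in(0,\infty].
\]
Then $(4dN/\sigma^2)^{1/3}W$ converges in law, and with all moments, to the distribution on $(0,\infty)$ with density
\begin{equation}\label{airy}
\sum_{j\ge1}p_j\,\frac{\Ai(y-a_j)^2}{\Ai'(-a_j)^2},\qquad p_j=\frac{e^{-\Lambda a_j}}{\sum_ie^{-\Lambda a_i}},
\end{equation}
where $p_1=1$ if $\Lambda=\infty$. In particular,
\begin{equation}\label{mean}
\E W\sim\frac23\Bigl(\sum_jp_ja_j\Bigr)\Bigl(\frac{\sigma^2}{4dN}\Bigr)^{1/3}.
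\end{equation}
\end{theorem}

\begin{remark}
Kingman's approximation is $\E W\approx\sigma^2/2d$. It accounts for the exponential variable $m$ in \eqref{gibbs} and omits the excursion. For finite $\Lambda$, the ratio of \eqref{mean} to $\sigma^2/2d$ tends to $\frac23\Lambda\sum_jp_ja_j$. This number exceeds $1$, tends to $1$ as $\Lambda\to0$, and is unbounded as $\Lambda\to\infty$. Consequently the bound $(c_a^2+\sigma^2)/(2(1-\lambda/N))$ on the mean queue length, conjectured by Daley (see \cite{Dal} and the discussion in \cite{LG}), cannot hold even up to a constant factor. When $\Lambda=\infty$, the spare capacity that yields a mean wait $w$ is
\[
d\sim\frac{2a_1^3}{27}\,\frac{\sigma^2}{Nw^3}\approx0.947\,\frac{\sigma^2}{Nw^3}.
\]
\end{remark}

\section{Uniqueness and stationary law of the limit equation}\label{sec:uniq}

If $\theta=0$, then $\rho\equiv0$ and uniqueness is immediate from Definition \ref{def:sol}. Throughout this section we therefore consider the circle case with $\theta>0$.

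\subsection{Penalized equations}

Fix an integer $\tau_0$. For $k>0$ and a locally square integrable function $a$, consider the equation
\begin{equation}\label{pen}
\partial_\tau v=\tfrac12\partial_x^2v+\dot\cW+\kappa\dot B-b-\theta a(\tau)+kv^-,\qquad\tau\ge\tau_0 .
\end{equation}
Let $\rho(\tau)=\theta\int_0^\tau a$ and $\psi(\tau,x)=y(\tau,x)+\beta(\tau)-\beta(\tau_0)-b(\tau-\tau_0)$. Then \eqref{pen} is solved path by path by $v=\psi+\omega$, where $\omega$ is the mild solution of $\partial_\tau\omega=\frac12\partial_x^2\omega+k(\psi+\omega)^-$.

\begin{lemma}\label{lem:pen}
If $v(\tau_0,\cdot)=0$, then $v(\tau,x)\to u^{\tau-\tau_0}(\tau,x)$ locally uniformly as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $T=\tau-\tau_0$, so that $u^T(z)=\sup_{\nu\le T}\E'[\psi(z)-\psi(z_\nu)]$. The process $\omega(z_s)+k\int_0^sv^-(z_r)\,dr$, $s\le T$, is a martingale. Let $\nu$ be the first time at which $v(z_s)\le0$. Then $\nu\le T$ and
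\[
v(z)=\psi(z)+\E'\omega(z_\nu)\le\E'[\psi(z)-\psi(z_\nu)]\le u^T(z).
\]
For an arbitrary $\nu\le T$ we have $\omega(z)\ge\E'\omega(z_\nu)$. Hence $v(z)\ge u^T(z)-\sup v^-$, where the supremum is over $[\tau_0,\tau]\times\mathbb T$. Finally, $\partial_\tau\omega-\frac12\partial_x^2\omega+k\omega\ge-k\psi$ and $\psi(\tau_0,\cdot)=0$. It follows that $v(z)\ge\psi(z)-\E'\psi(z_{\vartheta'\wedge T})$, where $\vartheta'$ is exponential with rate $k$. Since $\psi$ is continuous, $\sup v^-\to0$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $v_1,v_2$ solve \eqref{pen} with the same $k$, $\cW$ and $B$, and with functions $a^{(1)},a^{(2)}$. Put $w=v_1-v_2$, $e=a^{(1)}-a^{(2)}-\bar w$ and $c=\min(\theta,4\pi^2)$. Then
\[
\|w(\tau)\|^2\le \exp\{-c(\tau-\tau_0)\}\|w(\tau_0)\|^2+\theta\int_{\tau_0}^\tau \exp\{-c(\tau-s)\}\,e(s)^2\,ds .
\]
\end{lemma}

\begin{proof}
The noise cancels, so $\partial_\tau w=\frac12\partial_x^2w+k(v_1^--v_2^-)-\theta(\bar w+e)$. Since $v\mapsto v^-$ is nonincreasing, Poincar\'e's inequality gives
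\[
\frac d{d\tau}\|w\|^2\le-\|\partial_xw\|^2-2\theta\bar w(\bar w+e)\le-4\pi^2\|w-\bar w\|^2-\theta\bar w^2+\theta e^2 .
\]
Now apply Gronwall's lemma.
\end{proof}

\subsection{Uniqueness and identification of solutions}

\begin{prop}\label{prop:uniq}
The law of a steady-state solution $u$ is unique. If $\kappa=0$, then $u(0,\cdot)$, as a random element of $L^2(\mathbb T)$, has the law described in Theorem \ref{thm:spde}(1).
\end{prop}

\begin{proof}
Two solutions $u_1,u_2$ can be placed on one probability space with the same $(\cW,B)$, by making them conditionally independent given $(\cW,B)$. Apply Lemma \ref{lem:energy} with $a^{(i)}=\bar u_i$ and zero initial data, and let $k\to\infty$. By Lemma \ref{lem:pen}, $e(s)$ converges to the difference of the two quantities
\[
\bar u_i(s)-\int_0^1u_i^{s-\tau_0}(s,x)\,dx,\qquad i=1,2.
\]
Each lies in $[0,\bar u_i(s)]$ and, for almost every $s$, decreases to zero as $\tau_0\to-\infty$. The moment condition gives $\int_{-\infty}^\tau e^{cs}\bar u_i(s)^2ds<\infty$ almost surely. By dominated convergence, $u_1(\tau,\cdot)=u_2(\tau,\cdot)$ almost everywhere, for every $\tau$. Thus $\rho_1=\rho_2$, and so $u_1=u_2$.

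Now let $\kappa=0$. The operator $Lv=\frac12v''-\theta\bar v$ is self-adjoint and negative on $L^2(\mathbb T)$, and its inverse is of trace class. Let $\gamma$ be the Gaussian measure with mean $-b/\theta$ and covariance $(-2L)^{-1}$. Equation \eqref{pen} with the self-consistent choice $a=\bar v$ is the Ornstein--Uhlenbeck equation with invariant measure $\gamma$, perturbed by the Lipschitz gradient drift $kv^-=-\frac12\nabla(k\|v^-\|^2)$. For such a gradient system the measure
\[
\pi_k(dv)\propto\exp(-k\|v^-\|^2)\,\gamma(dv)
\]
is invariant \cite[Section 8.6]{DZ}. As $k\to\infty$, $\pi_k$ converges in total variation to $\pi=\gamma(\,\cdot\mid v\ge0)$.

Let $v_2$ solve the self-consistent equation, started at $\tau_0$ from $\pi_k$ independently of $\cW$. Let $v_1$ solve \eqref{pen} with $a=\bar u$, started from zero. Then $e=\bar u-\bar v_1$, and the laws of $\|v_2(\tau_0)\|$ are tight. Letting $k\to\infty$ and then $\tau_0\to-\infty$ in Lemma \ref{lem:energy}, as above, shows that $\|v_2(0)-u(0)\|\to0$ in probability. Since $v_2(0)$ has law $\pi_k$, the law of $u(0)$ is $\pi$.

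It remains to describe $\pi$. Under $\gamma$, the mean $\bar v$ has density proportional to $\exp(-2ba-\theta a^2)$, and $v-\bar v$ is an independent Brownian bridge minus its average. By Vervaat's theorem \cite{Ver}, a Brownian bridge minus its minimum has the law of $\mathbf e(\cdot+U)$, with $U$ uniform and independent of $\mathbf e$. Hence $v=m+\mathbf e(\cdot+U)$ with $m=\bar v-\cA$. Conditioning on $m\ge0$ gives \eqref{gibbs}.
\end{proof}

\section{A family of martingales}\label{sec:mart}

From now on Assumptions \ref{a:serv}--\ref{a:pat} are in force. Fix $q\ge4$, on which constants may depend, and let
\[
D(t)=\sup_{s\le t}\|u_N(s)\|_q .
\]
This is finite because $Q\le A$. In this section we estimate the noise in terms of $D$.

\subsection{Conditional variances}

As in \cite{KP,Reed}, we index martingales by the order of entry into service. Let $\cG_i$ be generated by all arrival times, all patience times and $S_1,\dots,S_i$. Then $s_i$ is $\cG_{i-1}$-measurable, and $S_i$ is independent of $\cG_{i-1}$.

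Let $\mu$ be a deterministic finite signed measure on $(-\infty,t]$, and put $\varphi(y)=\mu(-\infty,y)$. Then
\begin{equation}\label{mart}
\int M\,d\mu=\sum_{i:\,s_i\le t}X_i,\qquad X_i=\varphi(s_i+S_i)-\int\varphi(s_i+s)\,dG(s).
\end{equation}
The $X_i$ are martingale differences with conditional variances $w_\mu(s_i)$, where $w_\mu(s)=\Var\varphi(s+S)$. We write $[\mu]=(\int w_\mu\,ds)^{1/2}$, which defines a seminorm.

\begin{lemma}\label{lem:sum}
Let $w\ge0$ be integrable, left-continuous and of bounded variation. Then $\sum_{s_i\le t}w(s_i)\le V_1+V_2$, where
\[
\|V_1\|_p\le C_p\Bigl(\lambda\int w+\TV(w)\Bigr)\quad\text{for all }p<\infty,\qquad\|V_2\|_q\le\sqrt n\,D(t)\TV(w).
\]
\end{lemma}

\begin{proof}
Since $dK\le dA-dQ$, integration by parts gives the inequality with $V_1=\int w\,dA$ and $V_2=\int_{(-\infty,t)}Q\,|dw|$. Partition $\R$ into intervals of length $1/\lambda$. The suprema of $w$ over these intervals sum to at most $\lambda\int w+\TV(w)$. Both bounds now follow from Minkowski's inequality, together with Assumption \ref{a:arr} in the case of $V_1$.
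\end{proof}

Let $U_j=\sum_{k<j}G^{*k}$ be the truncated renewal measure. By Lorden's inequality,
\begin{equation}\label{lorden}
U_j[a,a+v]\le v+\E S^2\le v+2 .
\end{equation}
We also need a bound on the scale $\sigma$. Define
\[
g_j(a)=\sum_{k<j}\frac1{\sqrt{1+k}}\Bigl(1+\frac{|a-k|}{\sigma\sqrt{1+k}}\Bigr)^{-3}.
\]

\begin{lemma}\label{lem:env}
For all $j\ge0$, $a\in\R$ and $\zeta\ge0$:
\begin{enumerate}
\item $U_j[a-\sigma\zeta,a+\sigma\zeta]\le C(1+\zeta)^4g_j(a)$;
\item $g_j(a)\le C(\sigma+(1+|a|)^{-1/2})$;
\item $\int g_j^2\le C(\sigma\sqrt j+\sigma^2j)$ and $\TV(g_j^2)\le C\sqrt j$;
\item $\int g_j(a+s)\,U_j(ds)\le C(\sigma j+\sqrt j)$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. Let $\mu_{j,t}$ be the image of $U_j$ under $a\mapsto t-a$, and set
\[
Y_j(t)=n^{-1/2}\int M\,d\mu_{j,t}=n^{-1/2}\sum_{k<j}\cP^kM(t).
\]
Let $\tilde S=1+\sigma\tilde Z$ be an independent copy of $S$, and let $\zeta=\max(|Z|,|\tilde Z|)$. For $\mu=\mu_{j,t}$, Lemma \ref{lem:env}(1) gives
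\begin{equation}\label{diff}
|\varphi(s+S)-\varphi(s+\tilde S)|\le C(1+\zeta)^4g_j(t-s-1).
\end{equation}
Since $g_j$ is bounded, the corresponding martingale differences satisfy
\begin{equation}\label{condmom}
\E\bigl[|X_i|^p\mid\cG_{i-1}\bigr]\le C_p\,g_j(t-s_i-1)^2,\qquad p\ge2 .
\end{equation}
Suppose that $j\le TH$ with $T\ge1$. By Lemmas \ref{lem:sum} and \ref{lem:env}(3) and by \eqref{scales},
\begin{equation}\label{envsum}
\frac1n\sum_{s_i\le t}g_j(t-s_i-1)^2\le\hat V_1+\hat V_2,\qquad\|\hat V_1\|_p\le C_pT,\qquad\|\hat V_2\|_q\le C\eps\sqrt T\,D(t).
\end{equation}

\subsection{Estimates for the accumulated noise}

We use Burkholder's inequality \cite[Theorem 21.1]{Bur}. Let $\Phi$ be continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(2x)\le c_0\Phi(x)$. Then martingale differences satisfy
\begin{equation}\label{burk}
\E\Phi\Bigl(\Bigl|\sum X_i\Bigr|\Bigr)\le C\,\E\Phi\Bigl(\Bigl(\sum\E[X_i^2\mid\cG_{i-1}]\Bigr)^{1/2}\Bigr)+C\,\E\Phi\bigl(\sup|X_i|\bigr),
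\end{equation}
where $C$ depends only on $c_0$. The first consequence is a modulus of continuity.

\begin{prop}\label{prop:mod}
Fix $T\ge1$. Let $j,k\ge0$ be integers with $j+k\le TH$, let $t,x\in\R$, and put $\tilde t=t-k-\ell x$ and $D=D(\max(t,\tilde t))$. Then
\[
\|Y_{j+k}(t)-Y_j(\tilde t)\|_{2q}\le C_T\Bigl((\eps^2k)^{1/4}+|x|^{1/2}+|x|+\sqrt{\eps(1+D)}\Bigr).
\]
\end{prop}

\begin{proof}
We first show that, for $r<s$,
\begin{equation}\label{shift}
[\mu_{j,r}-\mu_{j,s}]^2\le2(s-r)(s-r+2).
\end{equation}
Let $\cP^*f(y)=\E f(y+S)$. The function $\varphi$ associated with $\mu_{j,r}-\mu_{j,s}$ is $\sum_{i<j}(\cP^*)^i\one_{(r,s]}$. It satisfies $\varphi-\cP^*\varphi\le\one_{(r,s]}$ and, by \eqref{lorden}, $0\le\varphi\le s-r+2$. The left side of \eqref{shift} equals $\int(\varphi-\cP^*\varphi)(\varphi+\cP^*\varphi)$, and \eqref{shift} follows.

Now let $\mu=\mu_{j+k,t}-\mu_{j,\tilde t}$. We can write
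\[
\mu=\mu_{k,t}+\E'(\mu_{j,t_k}-\mu_{j,\tilde t}),\qquad t_k-\tilde t=\ell\Bigl(x-\eps\sum_{i\le k}Z_i'\Bigr).
\]
Bound the first term by \eqref{diff} and Lemma \ref{lem:env}(3), and the second by \eqref{shift}. This gives
\[
\lambda[\mu]^2\le C_T\,n\,(\eps\sqrt k+|x|+x^2).
\]

Next, $w_\mu=\frac12\E\Delta^2$, where $\Delta(s)=\varphi(s+S)-\varphi(s+\tilde S)$ and $\varphi$ is now associated with $\mu$. By \eqref{diff},
\[
|\Delta(s)|\le C(1+\zeta)^4\bigl(g_{j+k}(t-s-1)+g_{j+k}(\tilde t-s-1)\bigr).
\]
The measure $|d\Delta|$ is dominated by a sum of four translates of $\mu_{j+k,0}$. Lemma \ref{lem:env}(4) therefore gives $\TV(w_\mu)\le C(\sigma TH+\sqrt{TH})\le C_T/\eps$. By Lemma \ref{lem:sum} and \eqref{scales},
\[
\Bigl\|\frac1n\sum_iw_\mu(s_i)\Bigr\|_q\le C_T\bigl(\eps\sqrt k+|x|+x^2+\eps(1+D)\bigr).
\]
Finally, \eqref{condmom} and \eqref{envsum} give $\E\sum|X_i|^{2q}\le C_Tn(1+D)$, and $n^{1/2q}\le n^{1/8}\le C\sqrt{n\eps}$ by \eqref{scales}. Apply \eqref{burk} with $\Phi(v)=v^{2q}$.
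\end{proof}

The second consequence controls long horizons. It involves only the $q$th moment of the queue, and this will allow us to close the estimate for $D$.

\begin{prop}\label{prop:tail}
For every $c>0$ there is $C$ such that, for all $T\ge1$, $j\le TH$ and $t\in\R$,
\[
\E\bigl[|Y_j(t)|^q;\,|Y_j(t)|>cT\bigr]\le CT^{-q/2}(1+\eps D(t))^q .
\]
\end{prop}

\begin{proof}
Let $\Phi(v)=\min(v^{4q}T^{-3q},v^{2q}T^{-q})$. Then $\Phi(2v)\le2^{4q}\Phi(v)$ and $v^q\one_{\{v>cT\}}\le C\Phi(v)$. Apply \eqref{burk} to $X_i/\sqrt n$, and use \eqref{condmom} and \eqref{envsum}. In the variance term, use the first expression in the minimum for $\hat V_1$ and the second for $\hat V_2$. Use the second for the jump term. This yields
\[
\E\Phi(|Y_j(t)|)\le C\bigl(T^{-3q}\,\E\hat V_1^{2q}+T^{-q}\,\E\hat V_2^q+T^{-q}\,\E(\hat V_1+\hat V_2)\bigr).
\]
The claim follows from the bounds in \eqref{envsum}.
\end{proof}

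\section{Tightness of the pre-limit sequence}\label{sec:tight}

Let $r(t)=\E(S-t^+)^+$, so that $(1-\cP)t^+=1-r(t)$. By optional stopping, $\E'\sum_{i<\nu}(1-\cP)f(t_i)=f(t)-\E'f(t_\nu)$. Hence \eqref{stop} becomes
\begin{equation}\label{scaled}
u_N(t)=\sup_\nu\E'\Bigl[\beta_N(t)-\beta_N(t_\nu)+n^{-1/2}\sum_{i<\nu}\bigl(M(t_i)-\lambda r(t_i)\bigr)-b_N\eps^2\nu\Bigr].
\end{equation}
Similarly, for stopping times $\nu_1\le\nu_2\le J$,
\begin{equation}\label{dynkin}
n^{-1/2}\,\E'\sum_{\nu_1\le i<\nu_2}M(t_i)=\E'\bigl[Y_{J-\nu_1}(t_{\nu_1})-Y_{J-\nu_2}(t_{\nu_2})\bigr].
\end{equation}

Norms of quantities that involve the walk will be taken under $\PP\otimes\PP'$. We use the following form of Kolmogorov's chaining bound. If $J\le TH$, $\chi_J=0$, and $\|\chi_{i+k}-\chi_i\|_{2q}\le\eta(\eps^2k)^{1/5}$ whenever $0\le i<i+k\le J$, then
\begin{equation}\label{chain}
\Bigl\|\max_{i\le J}|\chi_i|\Bigr\|_{2q}\le C_T\,\eta .
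\end{equation}
Indeed, the largest dyadic increment of length $2^l$ has norm at most $(J2^{-l})^{1/2q}\eta(\eps^22^l)^{1/5}$, and $1/2q<1/5$.

\begin{prop}\label{prop:mom}
Define
\[
\tilde u_N(t)=\sup_\nu\E'\Bigl[\alpha_N(t)-\alpha_N(t_\nu)+n^{-1/2}\sum_{i<\nu}M(t_i)-\tfrac b2\eps^2\nu\Bigr].
\]
For all large $N$, $u_N\le\tilde u_N$ and $\sup_t\|\tilde u_N(t)\|_q\le C$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{scaled}, since $\rho_N$ is nondecreasing, $r\ge0$ and $b_N\to b$. Write $D=D(t)$ and $i^\uparrow=H\lceil i/H\rceil$. For $T\in\{1,2,4,\dots\}$ define
\[
\Xi_T=2\max_{0\le l\le T}|Y_{(T-l)H}(t_{lH})|+\max_{i\le TH}|Y_{i^\uparrow-i}(t_i)|+\max_{i\le TH}|\alpha_N(t)-\alpha_N(t_i)|.
\]
If $\nu$ is a bounded stopping time, then so is $\nu^\uparrow$, and
\[
n^{-1/2}\,\E'\sum_{i<\nu}M(t_i)=n^{-1/2}\,\E'\sum_{i<\nu^\uparrow}M(t_i)-\E'Y_{\nu^\uparrow-\nu}(t_\nu).
\]
Split the sum on the right at the indices $H,2H,4H,\dots$, and apply \eqref{dynkin} to each block, with $J$ its right endpoint. The block $[TH,2TH)$ contributes only on $\{\nu>TH\}$. Also, $\eps^2\nu\ge\sum_T(T/2)\one_{\{\nu>TH\}}$, where the sum is over dyadic $T$. Therefore
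\begin{equation}\label{dyadic}
\tilde u_N(t)\le\E'\Bigl[\Xi_1+\sum_T(\Xi_{2T}-bT/4)^+\Bigr].
\end{equation}

Fix $c>0$. We bound the $q$th moment of the excess over $cT$ of each of the three terms of $\Xi_T$. For the first term, Proposition \ref{prop:tail} and a union bound give $CT^{1-q/2}(1+\eps D)^q$.

For the second term, work within one block of length $H$. Apply Proposition \ref{prop:mod} conditionally on the walk, with $x=\eps(Z'_{i+1}+\dots+Z'_{i+k})$, and note that $\sqrt\eps\le\eps^{1/10}(\eps^2k)^{1/5}$ for $k\geq1$. The hypothesis of \eqref{chain} then holds with $\eta=C(1+\eps^{1/5}D)^{1/2}$. Summing over the $T$ blocks shows that the second term has $2q$th moment at most $CT(1+\eps^{1/5}D)^q$. Its excess over $cT$ thus has $q$th moment at most $CT^{1-q}(1+\eps^{1/5}D)^q$.

By Assumption \ref{a:arr}, the third term has $4q$th moment at most $CT^{2q}$. Its excess therefore has $q$th moment at most $CT^{-q}$.

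Since $q\ge4$, these bounds give $\|(\Xi_T-3cT)^+\|_q\le CT^{-1/4}(1+\eps^{1/5}D)$. Summing in \eqref{dyadic} yields
\[
\|\tilde u_N(t)\|_q\le C(1+\eps^{1/5}D(t))\qquad\text{for all }t.
\]
Hence $D(t)\le C(1+\eps^{1/5}D(t))$. Since $D(t)$ is finite and $\eps\to0$, we obtain $D(t)\le2C$ for large $N$, uniformly in $t$.
\end{proof}

For an integer $T\ge1$, let $u_N^T(t)$ be the supremum in \eqref{scaled} restricted to $\nu\le TH$, with the term $\lambda r(t_i)$ omitted. Put $r_N^T(t)=\lambda n^{-1/2}\sum_{i<TH}\E'r(t_i)$. For fixed $N$ and $T$, this deterministic quantity tends to zero as $t\to\infty$.

\begin{lemma}\label{lem:trunc}
We have $0\le u_N^T\le u_N+r_N^T$ and $\E|u_N(t)-u_N^T(t)|\le CT^{-1/2}+r_N^T(t)$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{scaled}. By \eqref{opt}, the reward of $\nu_*\wedge J$ in \eqref{scaled} converges to $u_N(t)\ge0$ as $J\to\infty$. Once $b_N\ge3b/4$, this reward is at most $\tilde u_N(t)-\frac b4\eps^2\E'(\nu_*\wedge J)$. Thus $\eps^2\E'\nu_*\le4\tilde u_N(t)/b$, and so $(\PP\otimes\PP')(\nu_*>TH)\le C/T$. Again by \eqref{opt},
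\[
u_N(t)\le u_N^T(t)+\E'[u_N(t_{TH});\,\nu_*>TH].
\]
The second claim follows from the Cauchy--Schwarz inequality and Proposition \ref{prop:mom}.
\end{proof}

\begin{lemma}\label{lem:ren}
We have $\|\rho_N(t+v)-\rho_N(t)\|_2\le C(1+\eps^2v)$ for $v\geq0$. For any sequence $t^N$, the processes $\hat\rho_N(\tau)=\rho_N(t^N+\tau/\eps^2)-\rho_N(t^N)$ are tight with continuous limit points, and, locally uniformly in probability,
\[
\hat\rho_N(\tau)-\theta\int_0^\tau u_N(t^N+s/\eps^2)\,ds\to0 .
\]
\end{lemma}

\begin{proof}
The counting process $R$ has intensity $\Gamma(s)$, the sum of $h^r$ over the current waiting times of the customers in queue (see \cite[Section 5]{KR}). By Assumption \ref{a:pat}, $\Gamma\le C\eps^2\sqrt n\,u_N$. The martingale part of $\rho_N$ over an interval of length $v$ therefore has variance at most $C\eps^2v/\sqrt n$. This gives the first claim and shows that the martingale part of $\hat\rho_N$ is negligible.

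Suppose that at time $s$ some customer in queue has waited longer than $1$. Then nobody who arrived in $(s-1,s]$ has entered service, so $\lambda/\sqrt n\le u_N(s)+|\beta_N(s)-\beta_N(s-1)|$. The left side tends to infinity and the right side is bounded in $L^2$. The probability of this event thus tends to zero, uniformly in $s$. By Assumption \ref{a:pat} and Proposition \ref{prop:mom},
\[
\sup_s\E\bigl|\Gamma(s)/(\eps^2\sqrt n)-\theta u_N(s)\bigr|\to0 .
\]
This proves the displayed convergence. Tightness follows because the integrand $u_N$ is bounded in $L^2$.
\end{proof}

\section{Steady-state limits}\label{sec:lim}

Let $t^N$ be any sequence that grows fast enough that $\eps^2t^N\to\infty$ and $\sup_{t\ge t^N/2}r_N^N(t)\to0$. Since $t\to\infty$ first in Theorem \ref{thm:conv}, it suffices to prove convergence along every such sequence. For $z=(\tau,x)\in\R^2$ put
\[
t(z)=t^N+\lfloor\tau/\eps^2\rfloor+\ell x .
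\]
Define $\hat\alpha_N$ and $\hat\beta_N$ from $\alpha_N$ and $\beta_N$ in the same way as $\hat\rho_N$. The backward walk started at $t(z)$ is $t_i=t(z^i)$, where $z^i=(\tau-\eps^2i,\ x-\eps(Z_1'+\dots+Z_i'))$.

\subsection{Convergence of the noise}

For $\delta\in\{1/3,1/4,\dots\}$, let $\varrho_\delta$ be a smooth probability density supported in $(0,\delta)\times(-\delta,\delta)$. Let $\xi^\delta=\varrho_\delta*\dot\cW$, where in the circle case $\dot\cW$ is extended periodically. Its discrete counterpart is
\[
\xi_N^\delta(z)=\frac1{\eps^2\sqrt n}\iint M\bigl(t(z)-\lfloor s/\eps^2\rfloor-\ell v\bigr)\varrho_\delta(s,v)\,ds\,dv .
\]

\begin{lemma}\label{lem:clt}
For all $z,\tilde z$,
\[
\|\xi_N^\delta(z)\|_2\le C_\delta,\qquad\|\xi_N^\delta(z)-\xi_N^\delta(\tilde z)\|_2\le C_\delta(|z-\tilde z|+\eps).
\]
The finite-dimensional distributions of $(\xi_N^\delta(z))_{\delta,z}$ converge, jointly with $\hat\alpha_N$, to those of $(\xi^\delta(z))_{\delta,z}$ and $\kappa B$.
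\end{lemma}

\begin{proof}
Constants in this proof depend on $\delta$. We have $\eps^2\sqrt n\,\xi_N^\delta(z)=\int M\,d\mu$, where $\mu$ has density $(\eps^2/\ell)f_z$ and
\[
f_z(s)=\sum_k\varrho^k\Bigl(\frac{t(z)-k-s}\ell\Bigr),\qquad\varrho^k(v)=\eps^{-2}\int_{k\eps^2}^{(k+1)\eps^2}\varrho_\delta(s,v)\,ds .
\]
The function $f_z$ consists of at most $H$ disjoint bumps, each of length at most $\ell$. It satisfies $|f_z|\le C$, $|f_z'|\le C/\ell$ and $|f_z-f_{\tilde z}|\le C(|z-\tilde z|+\eps^2)$. By \eqref{mart}, $\xi_N^\delta(z)$ is the sum over $i$ of the conditionally centered versions of
\[
\frac\eps{\sqrt n}\int_0^{Z_i}f_z(s_i+1+\sigma v)\,dv=\frac\eps{\sqrt n}\bigl(Z_if_z(s_i+1)+\gamma(s_i,Z_i)\bigr),
\]
where this identity defines $\gamma$. We have $\int\gamma(s,Z)^2ds\le Z^4\sigma^2\int(f_z')^2\le CZ^4\ell$ and $\TV(\gamma(\cdot,Z)^2)\le CZ^2H$. By Lemma \ref{lem:sum} and Proposition \ref{prop:mom}, the martingale formed from the terms $\gamma$ has variance at most $C(\eps^2/n)(\lambda\ell+\sqrt nH)\le C\eps^2$. Hence
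\[
\Bigl\|\xi_N^\delta(z)-\frac\eps{\sqrt n}\sum_iZ_if_z(s_i+1)\Bigr\|_2\le C\eps .
\]
For $f=f_z$ or $f=f_z-f_{\tilde z}$, Lemma \ref{lem:sum} bounds the variance of $(\eps/\sqrt n)\sum Z_if(s_i+1)$ by $C(\sup f^2+\eps^2)$. This proves the two estimates.

The conditional covariance of two of the approximating sums is $(\eps^2/n)\int(f_zf_{\tilde z})(s+1)\,dK(s)$. The integrand is supported within distance $CH$ of $t^N$ and has total variation at most $CH$. On its support, $K(s)=\lambda s+\sqrt n(\beta_N-u_N)(s)$, and $\beta_N(s)-\beta_N(t^N)-u_N(s)$ is bounded in $L^1$. Integration by parts shows that replacing $dK$ by $\lambda\,ds$ causes an error $O(n^{-1/2})$ in $L^1$. What remains is a Riemann sum:
\[
\frac\lambda N\,\frac{\eps^2}\ell\int f_zf_{\tilde z}\longrightarrow\sum_j\iint\varrho_\delta(s,v)\,\varrho_\delta(s+\tilde\tau-\tau,\ v+\tilde x-x+j)\,ds\,dv .
\]
Here $j$ ranges over $\mathbb Z$ in the circle case. In the line case only $j=0$ occurs, because the other terms are displaced by $j/\ell$. The limit is $\E[\xi^\delta(z)\xi^\delta(\tilde z)]$, and the same computation applies to two different values of $\delta$.

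The fourth moments of the summands add up to $O(\eps^2/n)$, so the martingale central limit theorem \cite[Corollary 3.1]{HH} applies. It also applies, with the same limit, after conditioning on any $\cG_0$-measurable events whose probabilities are bounded away from zero. Since $\hat\alpha_N$ is $\cG_0$-measurable, this gives the joint convergence with independent limits.
\end{proof}

\subsection{Characterization of subsequential limits}

Define
\begin{equation}\label{uTd}
u_N^{T,\delta}(z)=\sup_{\nu\le TH}\E'\Bigl[\eps^2\sum_{i<\nu}\bigl(\xi_N^\delta(z^i)-b_N\bigr)+\hat\beta_N(\tau)-\hat\beta_N(\tau-\eps^2\nu)\Bigr].
\end{equation}

\begin{lemma}\label{lem:smooth}
Uniformly for $z$ in compact sets,
\[
\E|u_N^T(t(z))-u_N^{T,\delta}(z)|\le C_T\delta^{1/20}+o(1)\qquad\text{as }N\to\infty.
\]
\end{lemma}

\begin{proof}
Let $Y_j^\delta(t)=\iint Y_j(t-\lfloor s/\eps^2\rfloor-\ell v)\varrho_\delta(s,v)\,ds\,dv$ and $\chi_i=(Y_{TH-i}-Y_{TH-i}^\delta)(t_i)$. Smoothing commutes with $\cP$. So, by \eqref{dynkin}, the noise terms of the two stopping problems differ by at most $2\E'\max_i|\chi_i|$.

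We have $Y_j=Y_{j+k}-\cP^jY_k$. Apply Proposition \ref{prop:mod}, in which $D$ is now bounded, to $Y_{j+k}(t)-Y_j(t-k-\ell v)$ and to $Y_k=Y_k-Y_0$. This gives $\|\chi_i\|_{2q}\le C_T(\delta^{1/4}+\sqrt\eps)$. The same proposition gives $\|\chi_{i+k}-\chi_i\|_{2q}\le C_T(\eps^2k)^{1/4}$. Interpolating between these bounds, we can apply \eqref{chain} with $\eta=C_T(\delta^{1/4}+\sqrt\eps)^{1/5}$.

For the remaining terms, $\eps^2(t_i-t^N)-(\tau-\eps^2i)\to0$ in probability, uniformly in $i\le TH$. The processes $\hat\beta_N$ are tight with continuous limit points. Hence
\[
\max_{i\le TH}\bigl|\beta_N(t_i)-\beta_N(t^N)-\hat\beta_N(\tau-\eps^2i)\bigr|\to0
\]
in probability. This maximum is bounded in $L^2$ by Assumption \ref{a:arr} and Lemma \ref{lem:ren}, so it also tends to zero in $L^1$.
\end{proof}

\begin{prop}\label{prop:sub}
Every subsequence has a further subsequence along which $(u_N(t(z)))_z$ converges in finite-dimensional distributions to a steady-state solution $u$. This solution satisfies $\sup_z\E|u(z)-u^T(z)|\le CT^{-1/2}$.
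\end{prop}

\begin{proof}
By Lemmas \ref{lem:ren} and \ref{lem:clt}, along a further subsequence the variables $\xi_N^\delta(z)$, for all $\delta$ and rational $z$, converge in law jointly with $\hat\alpha_N$ and $\hat\rho_N$. The limit consists of the variables $\xi^\delta(z)$, the process $\kappa B$ and a continuous process $\rho$. Define $u^T$ by \eqref{uT}. Define $u^{T,\delta}$ in the same way, with $y(z)-y(z_\nu)$ replaced by $\int_0^\nu\xi^\delta(z_s)\,ds$.

Below, convergence of fields means convergence in law of finitely many values and finitely many integrals over bounded rectangles, jointly with $\hat\rho_N$. We repeatedly use the fact that this convergence is preserved under approximations that are uniformly small in $L^1$ \cite[Theorem 3.2]{Bil}.

\emph{Step 1: $u_N^{T,\delta}$ converges to $u^{T,\delta}$.} Choose a large square and a fine continuous partition of unity $(\chi_a)$ on it, with compact supports, rational nodes $z_a$, and $\sum_a\chi_a\le1$ everywhere. In \eqref{uTd}, replace $\xi_N^\delta$ by the finite sum $\sum_a\xi_N^\delta(z_a)\chi_a$. By Lemma \ref{lem:clt}, the resulting error in $L^1$ is at most a constant times the sum of $\eps$, the mesh, and the probability that the walk leaves the square. The same holds for $u^{T,\delta}$.

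By Skorokhod's representation theorem, it thus suffices to treat deterministic running rewards that converge uniformly to a continuous function of compact support, and deterministic $\hat\beta_N$ that converge locally uniformly to a continuous $\beta$. Restrict stopping to $J+1$ equally spaced times, rounded to integers in the discrete problem. In the limit $N\to\infty$, this changes either value by at most a constant times $T/J$ plus the local modulus of continuity of $\beta$ at $T/J$. For fixed $J$, the restricted values converge locally uniformly in $z$, by backward induction and the central limit theorem for $\eps\sum Z_i'$. Letting $J\to\infty$ completes this step.

\emph{Step 2: $u_N^T(t(\cdot))$ converges to $u^T$.} For $\tau>\tau_0+\delta$, the field $\varrho_\delta*y$ solves the heat equation with source $\xi^\delta$. By It\^o's formula, $u^{T,\delta}$ is given by \eqref{uT} with $\varrho_\delta*y$ in place of $y$. Since $y$ is continuous and of polynomial growth, $u^{T,\delta}\to u^T$ locally uniformly as $\delta\to0$. Now apply Lemma \ref{lem:smooth} and Step 1.

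\emph{Step 3: removal of the horizon.} By Lemma \ref{lem:trunc}, Proposition \ref{prop:mom} and Fatou's lemma, $\E u^T(z)^2\le C$ and $\E|u^{T_1}(z)-u^T(z)|\le CT^{-1/2}$ for $T_1\ge T$. Therefore $u=\lim u^T$ is bounded in $L^2$ and satisfies the stated estimate. By Lemma \ref{lem:trunc}, $u_N(t(\cdot))$ converges to $u$.

\emph{Step 4: identification of $\rho$.} If $\theta=0$, then $\rho\equiv0$ by Lemma \ref{lem:ren}. If $\theta>0$, then $\ell=1$, and
\[
\E\Bigl|\int_0^\tau u_N(t^N+s/\eps^2)\,ds-\int_0^\tau\!\!\int_0^1u_N(t(s,x))\,dx\,ds\Bigr|\le C\eps^2 .
\]
Lemma \ref{lem:ren} and Step 3 now give \eqref{rho}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Convergence in law follows from Proposition \ref{prop:sub} and the uniqueness established in Section \ref{sec:uniq}. It extends to test functions of polynomial growth because $q$ is arbitrary in Proposition \ref{prop:mom}.

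For the virtual waiting time, the order of service implies that
\begin{align*}
\{Q(t+w)>A(t+w)-A(t)\}&\subset\{W(t)>w\}\\
&\subset\{Q(t+w)\ge(A-R)(t+w)-(A-R)(t)\}.
\end{align*}
Take $t=t^N$ and $w=v\sqrt n/N$ with $v>0$. Since $\eps^2w\to0$, the increments of $A$ and $R$, divided by $\sqrt n$, converge in probability to $v$ and $0$. Also, $u_N(t^N+w)$ converges in law to $u(0,0)$, by the first part applied to the sequence $t^N+w$. Hence $\PP(NW(t^N)/\sqrt n>v)\to\PP(u(0,0)>v)$ at every continuity point $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spde}]
Existence follows from Proposition \ref{prop:sub} and Remark \ref{rem:ex}, and uniqueness was shown in Section \ref{sec:uniq}. By the estimate in Proposition \ref{prop:sub}, $z\mapsto u(z)$ is continuous in $L^1(\PP)$. Point values of $u(0,\cdot)$ are therefore limits of its local averages. So Proposition \ref{prop:uniq} gives part 1 when $\theta>0$.

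Let $u_{(\theta)}$ denote the solution on the circle with $\kappa=0$, and use the same noise for all $\theta$. By \eqref{uT} and \eqref{rho},
\[
u_{(0)}^T(0,x)-\theta\int_{-T}^0\bar u_{(0)}(s)\,ds\le u_{(\theta)}(0,x)\le u_{(0)}(0,x).
\]
Thus $u_{(\theta)}(0,x)\to u_{(0)}(0,x)$ as $\theta\downarrow0$. Since $b>0$, the normalized measures \eqref{gibbs} also converge. This proves part 1 for $\theta=0$.

For $\theta=0$, Vervaat's theorem shows that the law in part 1 is that of a Brownian loop with Lebesgue-distributed starting point, weighted by $\exp(-2b\int u)\one_{\{u\ge0\}}$. Let $\pi_{b,L}$ be the analogous law for loops of length $L$, and let $\mathcal H=-\frac12\partial_y^2+2by$ on $(0,\infty)$, with a Dirichlet condition at $0$. The eigenvalues and normalized eigenfunctions of $\mathcal H$ are
\begin{equation}\label{eig}
(2b^2)^{1/3}a_j\qquad\text{and}\qquad\phi_j(y)=(4b)^{1/6}\,\frac{\Ai((4b)^{1/3}y-a_j)}{|\Ai'(-a_j)|}.
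\end{equation}
By the Feynman--Kac formula, the joint density under $\pi_{b,L}$ at points $x_1<\dots<x_k<x_1+L$ is
\begin{equation}\label{fk}
\frac{e^{-(L-x_k+x_1)\mathcal H}(y_k,y_1)}{\operatorname{tr}e^{-L\mathcal H}}\prod_{i<k}e^{-(x_{i+1}-x_i)\mathcal H}(y_i,y_{i+1}).
\end{equation}
As $L\to\infty$, only the ground state survives in the first factor. The limit is the joint density of the stationary diffusion in part 2.

To identify this limit with the solution on the line, we apply Theorem \ref{thm:conv} twice to the same queues. Take scheduled arrivals, no reneging, $Z=\pm1$, $\sigma=N^{-1/8}$ and $d=bL^{3/2}\sigma^2\sqrt N$. For fixed $L$ this is the circle case with drift $bL^{3/2}$. By part 1 and Brownian scaling, $x\mapsto Q(t+x/L)/\sqrt{N/L}$ converges to $\pi_{b,L}$ in the sense of Theorem \ref{thm:conv}.

Now fix finitely many points and a bounded continuous test function, and let $L=L_N\to\infty$ slowly enough that the error still tends to zero and $\sigma L_N\to0$. The expectations then converge to those of the diffusion in part 2. The same sequence of queues satisfies the assumptions of the line case with $\ell=1/L_N$ and $b_N=b$, so the expectations also converge to those of $u(0,\cdot)$. This proves part 2.
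\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
If $\Lambda<\infty$, take $\ell=1$. Then $b_N\to b$ with $(2b^2)^{1/3}=\Lambda$, and $\eps^3=b_N^{-2}d^2/(\sigma N)\to0$. If $\Lambda=\infty$, take $\ell=(\sigma^2\sqrt N/d)^{2/3}\to0$. Then $b_N=1$ and $\eps^3=d^2/(\sigma N)\to0$. In both cases Assumptions \ref{a:serv}--\ref{a:pat} hold with $\theta=\kappa=0$, and
\[
(4b_N)^{1/3}\,N/\sqrt n=(4dN/\sigma^2)^{1/3}.
\]
By \eqref{eig} and \eqref{fk} with $k=1$, taking $L=1$ or $L\to\infty$, the variable $(4b)^{1/3}u(0,0)$ has the density \eqref{airy}.

The $j$th customer waits longer than $w$ if and only if $Q(j/\lambda+w)>\lambda w$. From an empty start, the law of this customer's waiting time converges to that of $W$ as $j\to\infty$ \cite{KW}. By Theorem \ref{thm:conv}, $\lambda W/\sqrt n$ converges in law to $u(0,0)$. By Proposition \ref{prop:mom}, $\PP(\lambda W/\sqrt n>v)\le C_qv^{-q}$ for every $q\ge4$, so all moments converge. Finally, \eqref{mean} follows from the identity $\int_0^\infty y\Ai(y-a_j)^2\,dy=\frac23a_j\Ai'(-a_j)^2$.
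\end{proof}

\appendix
\section{A renewal estimate}

\begin{proof}[Proof of Lemma \ref{lem:env}]
Write $x_k(a)=|a-k|/(\sigma\sqrt{1+k})$ and $e_k=(1+k)^{-1/2}(1+x_k)^{-3}$, so that $g_j=\sum_{k<j}e_k$.

(1) The nonuniform Berry--Esseen inequality \cite[Chapter V]{Pet} states that the distribution function of $k^{-1/2}(Z_1+\dots+Z_k)$ differs from the standard normal one, at the point $x$, by at most $C\E|Z|^3k^{-1/2}(1+|x|)^{-3}$. Applying it at both ends of an interval of length $k^{-1/2}$ gives $G^{*k}[a,a+\sigma]\le Ce_k(a)$. This also holds for $k=0$. Cover $[a-\sigma\zeta,a+\sigma\zeta]$ by at most $2\zeta+1$ intervals of length $\sigma$, and use $e_k(a+\sigma v)\le(1+|v|)^3e_k(a)$.

(2) If $|a-k|\ge(1+k)/2$, then $e_k(a)\le8\sigma^3(1+k)^{-2}$. These terms sum to at most $C\sigma$. For all other $k$, the numbers $1+k$ and $1+|a|$ are comparable. Comparison with an integral bounds the sum of those terms by $C(1+|a|)^{-1/2}(1+\sigma\sqrt{1+|a|})$.

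(3) The same two cases show that $(1+|a|)^{-1/2}\le2(1+k)^{-1/2}(1+x_k(a))$ for every $k$. By (2),
\[
\int g_je_k\le C\bigl(\sigma+(1+k)^{-1/2}\bigr)\int(1+x_k)e_k=2C\sigma\bigl(\sigma+(1+k)^{-1/2}\bigr).
\]
Summing over $k<j$ gives the first bound. The second holds because $g_j$ is bounded and $\TV(e_k)=2(1+k)^{-1/2}$.

(4) The measure $U_j$ has total mass $j$ and, by \eqref{lorden}, mass at most $3$ on each unit interval. Splitting the integral according to whether $|a+s|\le j$ gives $\int(1+|a+s|)^{-1/2}U_j(ds)\le C\sqrt j$. Now use (2).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AR} Aghajani, R. and Ramanan, K. (2020). The limit of stationary distributions of many-server queues in the Halfin--Whitt regime. \emph{Math. Oper. Res.} \textbf{45} 1016--1055.

\bibitem{Bil} Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem{Bur} Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} \textbf{1} 19--42.

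\bibitem{DDG} Dai, J. G., Dieker, A. B. and Gao, X. (2014). Validity of heavy-traffic steady-state approximations in many-server queues with abandonment. \emph{Queueing Syst.} \textbf{78} 1--29.

\bibitem{Dal} Daley, D. J. (1997). Some results for the mean waiting-time and workload in GI/GI/k queues. In \emph{Frontiers in Queueing} 35--59. CRC Press, Boca Raton.

\bibitem{DZ} Da Prato, G. and Zabczyk, J. (1996). \emph{Ergodicity for Infinite Dimensional Systems}. Cambridge Univ. Press.

\bibitem{EL} Etheridge, A. M. and Labb\'e, C. (2015). Scaling limits of weakly asymmetric interfaces. \emph{Comm. Math. Phys.} \textbf{336} 287--336.

\bibitem{FL} Faug\`ere, P. and Labb\'e, C. (2025). Dynamical interface above a hard wall and reflected SPDE on the half-line. arXiv:2509.03328.

\bibitem{FS} Ferrari, P. L. and Spohn, H. (2005). Constrained Brownian motion: Fluctuations away from circular and parabolic barriers. \emph{Ann. Probab.} \textbf{33} 1302--1325.

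\bibitem{FO} Funaki, T. and Olla, S. (2001). Fluctuations for $\nabla\phi$ interface model on a wall. \emph{Stochastic Process. Appl.} \textbf{94} 1--27.

\bibitem{GG} Gamarnik, D. and Goldberg, D. A. (2013). Steady-state GI/GI/n queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} \textbf{23} 2382--2419.

\bibitem{GM} Gamarnik, D. and Mom\v cilovi\'c, P. (2008). Steady-state analysis of a multiserver queue in the Halfin--Whitt regime. \emph{Adv. in Appl. Probab.} \textbf{40} 548--577.

\bibitem{GMR} Garnett, O., Mandelbaum, A. and Reiman, M. (2002). Designing a call center with impatient customers. \emph{Manuf. Serv. Oper. Manag.} \textbf{4} 208--227.

\bibitem{Haj} Hajek, B. (1994). A queue with periodic arrivals and constant service rate. In \emph{Probability, Statistics and Optimisation} (F. P. Kelly, ed.). Wiley, Chichester.

\bibitem{HW} Halfin, S. and Whitt, W. (1981). Heavy-traffic limits for queues with many exponential servers. \emph{Oper. Res.} \textbf{29} 567--588.

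\bibitem{HH} Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem{ISV} Ioffe, D., Shlosman, S. and Velenik, Y. (2015). An invariance principle to Ferrari--Spohn diffusions. \emph{Comm. Math. Phys.} \textbf{336} 905--932.

\bibitem{Jan} Janson, S. (2007). Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas. \emph{Probab. Surv.} \textbf{4} 80--145.

\bibitem{JMM} Jelenkovi\'c, P., Mandelbaum, A. and Mom\v cilovi\'c, P. (2004). Heavy traffic limits for queues with many deterministic servers. \emph{Queueing Syst.} \textbf{47} 53--69.

\bibitem{KR} Kang, W. and Ramanan, K. (2010). Fluid limits of many-server queues with reneging. \emph{Ann. Appl. Probab.} \textbf{20} 2204--2260.

\bibitem{KasR} Kaspi, H. and Ramanan, K. (2013). SPDE limits of many-server queues. \emph{Ann. Appl. Probab.} \textbf{23} 145--229.

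\bibitem{KW} Kiefer, J. and Wolfowitz, J. (1955). On the theory of queues with many servers. \emph{Trans. Amer. Math. Soc.} \textbf{78} 1--18.

\bibitem{Kol} K\"ollerstr\"om, J. (1974). Heavy traffic theory for queues with several servers. I. \emph{J. Appl. Probab.} \textbf{11} 544--552.

\bibitem{KP} Krichagina, E. V. and Puhalskii, A. A. (1997). A heavy-traffic analysis of a closed queueing system with a GI/$\infty$ service center. \emph{Queueing Syst.} \textbf{25} 235--280.

\bibitem{LG} Li, Y. and Goldberg, D. A. Simple and explicit bounds for multi-server queues with $1/(1-\rho)$ scaling. arXiv:1706.04628.

\bibitem{LW} Liu, Y. and Whitt, W. (2011). Nearly periodic behavior in the overloaded G/D/s+GI queue. \emph{Stoch. Syst.} \textbf{1} 340--410.

\bibitem{MM} Mandelbaum, A. and Mom\v cilovi\'c, P. (2012). Queues with many servers and impatient customers. \emph{Math. Oper. Res.} \textbf{37} 41--65.

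\bibitem{NP} Nualart, D. and Pardoux, \'E. (1992). White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} \textbf{93} 77--89.

\bibitem{Pet} Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer, Berlin.

\bibitem{Reed} Reed, J. (2009). The G/GI/N queue in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} \textbf{19} 2211--2269.

\bibitem{SW} Sigman, K. and Whitt, W. (2011). Heavy-traffic limits for nearly deterministic queues: Stationary distributions. \emph{Queueing Syst.} \textbf{69} 145--173.

\bibitem{Ver} Vervaat, W. (1979). A relation between Brownian bridge and Brownian excursion. \emph{Ann. Probab.} \textbf{7} 143--149.

\bibitem{Zam} Zambotti, L. (2001). A reflected stochastic heat equation as symmetric dynamics with respect to the 3-d Bessel bridge. \emph{J. Funct. Anal.} \textbf{180} 195--209.

\end{thebibliography}
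\end{document}
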